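\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\newcommand{\kk}{\Bbbk}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\hU}{\widehat{U}}
\newcommand{\hH}{\widehat{H}}
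\newcommand{\hK}{\widehat{K}}

\begin{document}

\title[Hopf actions on enveloping algebras]{Finite dimensional Hopf actions
on enveloping algebras of semisimple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the enveloping algebra of a semisimple Lie algebra $\fg$
has finite quantum symmetry: every action of a finite dimensional Hopf algebra
on $U(\fg)$ factors through a group algebra if and only if the Dynkin diagram
of $\fg$ has no nontrivial automorphism. The Hopf algebra need not be
semisimple, and the action need not preserve any filtration. We also describe
all such actions, in terms of finite automorphism groups of $U(\fg)$, for every
simple $\fg$ not of type $D_4$.
\end{abstract}

\subjclass[2020]{16T05, 17B35, 16S30}

\keywords{Dynkin diagram, enveloping algebra, finite quantum symmetry,
Hopf algebra action, McKay matrix}

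\maketitle

\setcounter{section}{-1}

\section{Introduction}\label{sec0}

We work over an algebraically closed field $\kk$ of characteristic zero, and
tensor products without a subscript are taken over $\kk$.

An algebra is said to have \emph{finite quantum symmetry} if it admits an
action of a finite dimensional Hopf algebra that does not factor through a
group algebra. For many familiar algebras such actions are known to be
severely restricted. The following actions always factor through a group
algebra:
\begin{enumerate}
\item[$\bullet$] semisimple Hopf actions on commutative domains \cite{EW1};
\item[$\bullet$] finite dimensional Hopf actions on Weyl algebras
\cite{CEW1,CEW2};
\item[$\bullet$] semisimple Hopf actions on enveloping algebras of finite
dimensional Lie algebras \cite{EW3};
\item[$\bullet$] finite dimensional Hopf actions on the central reductions of
$U(\fg)$, for $\fg$ semisimple \cite{EW3}.
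\end{enumerate}
The results on nonsemisimple Hopf algebras in this list concern algebras with
trivial center. On the other hand, commutative domains admit many
nonsemisimple actions \cite{EW2}. The algebra $U(\fg)$ is a family of central
reductions over a polynomial ring, so it lies between these two situations,
and the results above do not decide which of them it follows.

\smallskip

Our standing assumptions are these.

\begin{hypothesis}\label{hyp}
The Lie algebra $\fg$ is semisimple, $U=U(\fg)$, the center of $U$ is $Z$, and
$\Gamma$ is the automorphism group of the Dynkin diagram of $\fg$. Further,
$H$ is a finite dimensional Hopf algebra and $U$ is an \emph{inner faithful}
$H$-module algebra [Definition~\ref{def-action}]. No compatibility with the
PBW filtration is assumed.
\end{hypothesis}

\begin{question}\label{question}
For which semisimple Lie algebras $\fg$ does $U(\fg)$ have finite quantum
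symmetry?
\end{question}

The answer is read off from the Dynkin diagram.

\begin{theorem}[Theorem~\ref{thm-main}]\label{thmA}
The algebra $U(\fg)$ has finite quantum symmetry if and only if
$\Gamma\neq 1$. Thus it has none precisely when $\fg$ is a direct sum of
pairwise nonisomorphic simple Lie algebras of types $A_1$, $B_r$, $C_r$,
$E_7$, $E_8$, $F_4$, $G_2$.
\end{theorem}

When $\Gamma\neq1$, all of the quantum symmetry is nilpotent, in the following
sense.

\begin{theorem}[Theorem~\ref{thm-rad}]\label{thmB}
Under Hypothesis~\ref{hyp}, the Jacobson radical $J$ of $H$ is a Hopf ideal,
and $H/J$ is a group algebra.
\end{theorem}

For $|\Gamma|=2$ we obtain a full description. Let $E(m)$ be the Hopf algebra
of dimension $2^{m+1}$ generated by a grouplike element $u$ and by
$x_1,\dots,x_m$, with
\[
u^2=1,\quad ux_i=-x_iu,\quad x_ix_j=-x_jx_i,\quad
\Delta(x_i)=x_i\otimes1+u\otimes x_i
\]
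for all $i,j$ \cite{Ni}. Let $Z^-$ be the set of elements of $Z$ on which the
generator of $\Gamma$ acts by $-1$.

\begin{theorem}[Theorem~\ref{thm-class}]\label{thmC}
Assume Hypothesis~\ref{hyp} with $|\Gamma|=2$, and suppose that $H$ is not a
group algebra. Then $H\cong\kk G_0\otimes E(m)$ for a finite group $G_0$ and
some $m\geq1$, and the action has the following form.
\begin{itemize}
\item[(a)] The element $u$ is an involution of $U$ that acts on $Z$ as the
generator of $\Gamma$.
\item[(b)] The group $G_0$ is a subgroup of $\Aut(U)$ that commutes with $u$
and fixes $Z$ pointwise.
\item[(c)] We have $x_i(a)=c_i\,(a-u(a))$ for $a\in U$, where
$c_1,\dots,c_m\in Z^-$ are linearly independent over $\kk$.
\end{itemize}
Conversely, all such data define an inner faithful action.
\end{theorem}

For simple $\fg$ the results are collected in Table~1. When $|\Gamma|>2$,
which for simple $\fg$ means type $D_4$, we do not obtain a complete list of
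the Hopf algebras that act.

\[
\begin{array}{|l|c|l|}\hline
\text{Type of }\fg & \Gamma & H\\ \hline\hline
A_1,\ B_r,\ C_r,\ E_7,\ E_8,\ F_4,\ G_2 & 1 & \kk G\\ \hline
A_r\ (r\geq2),\ D_r\ (r\geq5),\ E_6 & \mathbb Z/2 &
\kk G\ \text{ or }\ \kk G_0\otimes E(m)\\ \hline
D_4 & S_3 & H/J\cong\kk G;\ \text{every } E(m)\text{ and the}\\
 & & \text{Taft algebras of dimension $9$ occur}\\ \hline
\end{array}
\]
\begin{center}
\small\textsc{Table 1.} Hopf algebras acting inner faithfully on $U(\fg)$,
for $\fg$ simple
\end{center}

\medskip

The main step is to control the center, which a Hopf action has no evident
reason to preserve. We let $H^*$-modules act by tensor product on the finite
dimensional $\fg$-modules, and prove that the resulting McKay matrix links two
simple modules only if they differ by a diagram automorphism
[Theorem~\ref{thm-blocks}]. For automorphisms of $U$, the corresponding
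statement comes from work of Alev--Polo \cite{AP} and Polo \cite{Po}, and we
take from them the idea of using Weyl's dimension polynomial. A Hopf action
yields only a multivalued correspondence, which we split into polynomial
branches by means of Hilbert's irreducibility theorem. After this step we can
apply the theorem of Etingof and Walton on central reductions.

\smallskip

Section~\ref{sec1} collects background and the basic examples. The McKay matrix
is studied in Section~\ref{sec2}, and Theorem~\ref{thmA} is deduced in
Section~\ref{sec3}. We prove Theorem~\ref{thmB} in Section~\ref{sec4} and
Theorem~\ref{thmC} in Section~\ref{sec5}.

\section{Preliminaries}\label{sec1}

Here we fix notation for enveloping algebras and Hopf actions, and state the
results from the literature on which the proofs rest.

\subsection{Enveloping algebras}\label{sec1.1}

Choose a pinning of $\fg$, with Cartan subalgebra $\fh$, root system $\Phi$,
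Weyl group $W$ and weight lattice $P$. Let $P_{++}$ be the set of strictly
dominant integral weights, and let $\varpi$ be the half-sum of the positive
roots. For $\lambda\in\fh^*$, let $M_\lambda$ be the Verma module of highest
weight $\lambda-\varpi$. For $\lambda\in P_{++}$, its simple quotient is
denoted by $V_\lambda$. By Weyl's formula,
\[
d_\lambda:=\dim V_\lambda=D(\lambda)/D(\varpi),
\qquad\text{where }\ D=\prod_{\alpha>0}\alpha^\vee .
\]
We identify $Z$ with $\kk[\fh^*]^W$, so that $z\in Z$ acts on $M_\lambda$ by
the scalar $z(\lambda)$. Let $\fm_\lambda\subset Z$ be the maximal ideal
defined by $\lambda$, and call $U_\lambda=U/\fm_\lambda U$ a \emph{central
reduction} of $U$.

The pinning gives an action of $\Gamma$ on $\fg$, and
$\Aut(\Phi)=W\rtimes\Gamma$. The induced action on $Z$ is the natural one on
$\kk[\fh^*]^W$. It is faithful, because $Z$ separates the points of $P_{++}$.

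\begin{lemma}\label{lem-facts}
\textnormal{(\cite{Ko}, \cite{Du}, \cite[Chapters~7 and~8]{Di}).}
\begin{enumerate}
\item[(1)] The algebra $Z$ is a polynomial ring, $U$ is a free $Z$-module, and
$U=Z+[U,U]$.
\item[(2)] The PBW filtration of $U_\lambda$ has as its associated graded ring
the coordinate ring of the nilpotent cone, which is a domain. Hence, for every
field extension $L$ of $\kk$, the ring $U_\lambda\otimes L$ is a domain, its
units lie in $L$, and an element with a positive power in $L$ lies in $L$.
\item[(3)] The annihilator of $M_\lambda$ is $\fm_\lambda U$. If no coroot
takes an integer value at $\lambda$, then $U_\lambda$ is simple with center
$\kk$. \qed
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem-dense}
Let $\fa\subseteq\fh^*$ be the fixed space of a subgroup of $\Gamma$, let
$\fp\subseteq Z$ be the ideal of functions vanishing on $\fa$, and let
$q\in Z\setminus\fp$. If $b\in U$ annihilates $V_\lambda$ for all
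$\lambda\in P_{++}\cap\fa$ with $q(\lambda)\neq0$, then $b\in\fp U$.
\end{lemma}

\begin{proof}
Identify every $M_\lambda$ with $U(\mathfrak n^-)$, and fix
$v\in U(\mathfrak n^-)$. The coordinates of $bv\in M_\lambda$ are polynomials
in $\lambda$, and they involve only weights of height less than some constant
$e$. If all simple coroots take values at least $e$ at $\lambda\in P_{++}$,
then $M_\lambda\to V_\lambda$ is injective in these weights. The points
$\lambda\in P_{++}\cap\fa$ with this property and with $q(\lambda)\neq0$ are
Zariski dense in $\fa$, since $\Gamma$ permutes the fundamental weights.
Therefore $bv=0$ in $M_\lambda$ for all $\lambda\in\fa$. By
Lemma~\ref{lem-facts}(1,3), we get
$b\in\bigcap_{\lambda\in\fa}\fm_\lambda U=\fp U$.
\end{proof}

\begin{lemma}\label{lem-inertia}
Let $\fp$ be a height one prime of $Z$, and suppose that a subgroup
$\Sigma\neq1$ of $\Gamma$ satisfies $\sigma(z)\equiv z \pmod{\fp}$ for all
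$\sigma\in\Sigma$ and $z\in Z$. Then $\Sigma=\{1,s\}$ has order two,
$\fp=aZ$ with $s(a)=-a$, and $\fp$ is the ideal of functions vanishing on
$(\fh^*)^s$.
\end{lemma}

\begin{proof}
Choose homogeneous generators of $Z$ that span a $\Gamma$-stable subspace. This
makes $\Spec Z$ a faithful linear representation of $\Gamma$. The fixed space
of $\Sigma$ is a proper subspace containing the divisor $V(\fp)$, so it is a
hyperplane and equals $V(\fp)$. The finite map $\pi\colon\fh^*\to\Spec Z$ is
$\Gamma$-equivariant, and it is \'etale at the $\Gamma$-fixed point $\varpi$.
Hence $\fh^*\cong\Spec Z$ as representations of $\Sigma$. Thus $\Sigma$ fixes a
hyperplane of $\fh^*$, and $\pi$ maps this hyperplane onto $V(\fp)$. As
$\Sigma$ acts on $\fh^*$ by permutation matrices, it has order two. Take for
$a$ a linear equation of $V(\fp)$.
\end{proof}

\subsection{Hopf algebra actions}\label{sec1.2}

Our reference for Hopf algebras is \cite{Mo}. Put $K=H^*$. A left $H$-module
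algebra structure on an algebra $A$ is the same as a right $K$-comodule algebra
structure $\rho\colon A\to A\otimes K$, through $h(a)=(\id\otimes h)\rho(a)$.

\begin{definition}\label{def-action}
An action of $H$ on $A$ is \emph{inner faithful} if no nonzero Hopf ideal of
$H$ annihilates $A$. Equivalently, the matrix coefficients of $\rho$ generate
$K$ as an algebra. The action \emph{factors through a group algebra} if $A$ is
annihilated by a Hopf ideal $I$ such that $H/I$ is a group algebra.
\end{definition}

Every action factors through an inner faithful one, so Hypothesis~\ref{hyp}
loses no generality. We use the following theorem of Etingof and Walton.

\begin{theorem}\label{thm-EW}
\textnormal{(\cite[Section~4]{EW3}).}
Let $\fg$ be semisimple and $\lambda\in\fh^*$. Every action of a finite
dimensional Hopf algebra on $U_\lambda$ factors through a group algebra. \qed
\end{theorem}

\begin{lemma}\label{lem-family}
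Let $R$ be a polynomial ring over $\kk$ in finitely many variables. Let $A$ be
an $R$-algebra that is free as an $R$-module, and suppose that $A/\fm A$ is
isomorphic to a central reduction of $U$ for every maximal ideal $\fm$ of $R$.
Then every $R$-linear action of a finite dimensional Hopf algebra $H$ on $A$
factors through a group algebra.
\end{lemma}

\begin{proof}
For each $\fm$, Theorem~\ref{thm-EW} gives a Hopf ideal $I_\fm$ with
$I_\fm(A)\subseteq\fm A$ such that $H/I_\fm$ is a group algebra. These ideals
contain the radical of $H$, so there are finitely many of them. One of them,
say $I$, therefore occurs for a Zariski dense set of $\fm$. The intersection of
the corresponding submodules $\fm A$ is zero, and so $I(A)=0$.
\end{proof}

The next actions are given by inner skew derivations, a standard source of Taft
algebra actions; see \cite{MS} and \cite{EW2}.

\begin{example}\label{ex}
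(1) Let $\gamma\in\Gamma$ have prime order $p$, and let $\zeta$ be a primitive
$p$-th root of unity. Since $\gamma$ acts nontrivially on the domain $Z$, there
is a nonzero $c\in Z$ with $\gamma(c)=\zeta c$. The nonzero operator
$x=c\,(1-\gamma)$ on $U$ satisfies
\[
x(ab)=x(a)b+\gamma(a)x(b),\qquad \gamma x=\zeta x\gamma,\qquad
x^p=c^p\prod_{i=0}^{p-1}(1-\zeta^i\gamma)=0 .
\]
So a Taft algebra of dimension $p^2$ acts on $U$. Its radical acts
nontrivially, and hence the action does not factor through a group algebra.

\smallskip

(2) Let $u$ be an involution of $U$, and let $c_1,\dots,c_m\in Z$ be linearly
independent with $u(c_i)=-c_i$, where $m\geq1$. Let $G_0\subset\Aut(U)$ be a
finite group that commutes with $u$ and fixes $Z$ pointwise. The operators
$x_i=c_i(1-u)$ commute with $G_0$ and anticommute with $u$, and
$x_ix_j=c_ic_j(1+u)(1-u)=0$. So $\kk G_0\otimes E(m)$ acts on $U$. Distinct
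grouplike elements act differently, and $1-u,x_1,\dots,x_m$ act as linearly
independent operators. A Hopf algebra map out of a pointed Hopf algebra is
injective once it is injective on grouplike and skew primitive elements
\cite[Theorems~5.3.1 and~5.4.1]{Mo}. Hence this action is inner faithful.
\end{example}

\section{The McKay matrix of an action}\label{sec2}

In this section we assume Hypothesis~\ref{hyp} and put $n=\dim H$. If $M$ is a
$U$-module and $X$ is a $K$-module, then $M\otimes X$ is a $U$-module through
$\rho$. We denote it by $M\lhd X$. Coassociativity gives
$(M\lhd X)\lhd X'=M\lhd(X\otimes X')$. In this way the semisimple category of
finite dimensional $\fg$-modules becomes a module category over the finite
dimensional $K$-modules \cite[Chapter~7]{EGNO}.

\begin{definition}\label{def-mckay}
The \emph{McKay matrix} $N=(N_{\lambda\mu})_{\lambda,\mu\in P_{++}}$ of the
action is defined by
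\[
V_\lambda\lhd K\;\cong\;\bigoplus_{\mu\in P_{++}}V_\mu^{\oplus N_{\lambda\mu}},
\]
where $K$ is the left regular module. The \emph{block} of $\lambda$ is the
finite set $O(\lambda)=\{\mu\mid N_{\lambda\mu}>0\}$.
\end{definition}

Our goal is the following.

\begin{theorem}\label{thm-blocks}
We have $O(\lambda)\subseteq\Gamma\lambda$ for all $\lambda\in P_{++}$.
\end{theorem}

We first bound the ratios of dimensions within a block.

\begin{lemma}\label{lem-ratio}
The blocks partition $P_{++}$. If $\mu\in O(\lambda)$, then $d_\mu/d_\lambda$
is a quotient of two integers in $\{1,\dots,n\}$.
\end{lemma}

\begin{proof}
The left and right duals of the regular $K$-module are isomorphic to $K$. So
adjunction gives
$\Hom_U(V_\lambda\lhd K,V_\mu)\cong\Hom_U(V_\lambda,V_\mu\lhd K)$, and $N$ is
symmetric. Since $K\otimes K\cong K^{\oplus n}$, we have $N^2=nN$. It follows
that the relation $N_{\lambda\mu}>0$ is symmetric and transitive. It is
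reflexive because $nN_{\lambda\lambda}=\sum_\mu N_{\lambda\mu}^2>0$. This
proves the first assertion.

The restriction of $N$ to a block has positive entries and eigenvalues in
$\{0,n\}$. By the Perron--Frobenius theorem it has rank one and trace $n$. The
vector $(d_\mu)$ spans its image, as
$\sum_\mu N_{\lambda\mu}d_\mu=nd_\lambda$. Thus
$d_\mu/d_\lambda=N_{\lambda\mu}/N_{\lambda\lambda}$. Finally, the diagonal
entries are at most $n$, and
$N_{\lambda\mu}^2=N_{\lambda\lambda}N_{\mu\mu}\leq n^2$.
\end{proof}

Next we show that the blocks depend polynomially on $\lambda$. We need
Hilbert's irreducibility theorem in this form: finitely many irreducible
polynomials in $\mathbb Q(t_1,\dots,t_s)[T]$ remain irreducible under a
suitable specialization of $t_1,\dots,t_s$ to positive integers
\cite[Chapter~3]{Se}.

\begin{lemma}\label{lem-branches}
There are polynomial maps $\varphi_1,\dots,\varphi_e\colon\fh^*\to\fh^*$ such
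that
\[
\{\varphi_1(\lambda),\dots,\varphi_e(\lambda)\}=W\cdot O(\lambda)
\qquad\text{for all }\lambda\in P_{++}.
\]
\end{lemma}

\begin{proof}
Put $k_{\lambda\mu}=n!\,N_{\lambda\mu}d_\mu/d_\lambda$. By
Lemma~\ref{lem-ratio}, this is a positive integer for $\mu\in O(\lambda)$, and
$\sum_\mu k_{\lambda\mu}=n\cdot n!$.

Let $z\in Z$, and let $\tr_K$ be the character of the regular $K$-module. By
Lemma~\ref{lem-facts}(1), the element $(\id\otimes\tr_K)\rho(z)$ of $U$ is
congruent modulo $[U,U]$ to some $\tau(z)\in Z$. Computing the trace of $z$ on
$V_\lambda\lhd K$ in two ways, we find
\begin{equation}\label{E2.4.1}\tag{E2.4.1}
\sum_{\mu\in O(\lambda)}k_{\lambda\mu}\,z(\mu)=n!\,\tau(z)(\lambda)
\qquad\text{for all }\lambda\in P_{++}.
\end{equation}

For $\lambda\in P_{++}$ and $\xi\in\fh$, consider
\[
F(\lambda,\xi,T)=\prod_{\mu\in O(\lambda)}\ \prod_{w\in W}
\bigl(T-\langle w\mu,\xi\rangle\bigr)^{k_{\lambda\mu}} .
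\]
This is monic in $T$ and homogeneous in $(\xi,T)$, of degree
$e=n\cdot n!\cdot|W|$. The $j$-th power sum of its roots is
$\sum_\mu k_{\lambda\mu}\sum_w\langle w\mu,\xi\rangle^j$. The inner sum is a
polynomial in $\xi$ whose coefficients are $W$-invariant polynomials in $\mu$.
So by \eqref{E2.4.1}, each power sum is given by a polynomial in
$(\lambda,\xi)$. By Newton's identities, $F$ is given by a polynomial in
$(\lambda,\xi,T)$.

Take coordinates for $\lambda$ and $\xi$ with respect to the fundamental
weights and the simple coroots. Whenever these coordinates are positive
integers, $F(\lambda,\xi,T)$ is a product of linear polynomials in
$\mathbb Z[T]$. In particular $F$ has rational coefficients. By Gauss's lemma
and Hilbert's irreducibility theorem, all irreducible factors of $F$ over
$\mathbb Q$ have degree one in $T$. We may take them monic in $T$, and they are
homogeneous in $(\xi,T)$ because $F$ is. Hence
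\[
F=\prod_{i=1}^e\bigl(T-\langle\varphi_i(\lambda),\xi\rangle\bigr)
\]
for polynomial maps $\varphi_i$. For fixed $\lambda\in P_{++}$, compare the two
factorizations of $F$ as a polynomial in $(\xi,T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-blocks}]
Let $\varphi$ be one of the maps $\varphi_i$, and let $\lambda\in P_{++}$. For
some $w\in W$ we have $\mu:=w\varphi(\lambda)\in O(\lambda)$. Then
$\lambda\in O(\mu)$, so there is an index $j$ with
\begin{equation}\label{E2.4.2}\tag{E2.4.2}
\varphi_j\bigl(w\varphi(\lambda)\bigr)=\lambda
\qquad\text{and}\qquad
D\bigl(\varphi(\lambda)\bigr)=c\,D(\lambda),
\end{equation}
where $c=\pm d_\mu/d_\lambda$. By Lemma~\ref{lem-ratio}, there are only
finitely many possible triples $(j,w,c)$. Since $P_{++}$ is Zariski dense in
$\fh^*$, one triple satisfies \eqref{E2.4.2} identically in $\lambda$.

By the first identity, the differential of $\varphi$ is invertible. So no
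$\alpha^\vee\circ\varphi$ is constant. By the second identity,
$\prod_{\alpha>0}\alpha^\vee\circ\varphi=c\prod_{\alpha>0}\alpha^\vee$. Unique
factorization now shows that each $\alpha^\vee\circ\varphi$ is a nonzero
multiple of a coroot. In particular $\varphi$ is linear.

Thus all $\varphi_i$ are linear. They map $P_{++}$ into $P$, and hence $P$ into
$P$. The first identity in \eqref{E2.4.2} then shows that $\varphi$ is an
automorphism of $P$. Its transpose is an automorphism of the coroot lattice
that sends each coroot to a multiple of a coroot. Coroots are primitive vectors
of this lattice, so the transpose permutes them. Therefore
$\varphi\in\Aut(\Phi)=W\rtimes\Gamma$.

By Lemma~\ref{lem-branches}, we obtain $O(\lambda)\subseteq W\Gamma\lambda$.
The dominant elements of $W\Gamma\lambda$ form the set $\Gamma\lambda$, and the
theorem follows.
\end{proof}

\section{Finite quantum symmetry and the Dynkin diagram}\label{sec3}

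We now pass from finite dimensional modules back to $U$.

\begin{proposition}\label{prop-inv}
Under Hypothesis~\ref{hyp}, we have $\rho(z)=z\otimes1$ for all
$z\in Z^\Gamma$. Consequently, the action of $H$ on $U$ is $Z^\Gamma$-linear.
\end{proposition}

\begin{proof}
Let $\lambda\in P_{++}$. The module $V_\lambda\lhd K$ is semisimple, and by
Theorem~\ref{thm-blocks}, $z$ acts on each of its simple summands by
$z(\lambda)$. So $\rho(z)-z\otimes1$ annihilates $V_\lambda\otimes K$. Expand
this element in a basis of $K$. As $K$ is a faithful $K$-module, each
coefficient annihilates $V_\lambda$. This holds for all $\lambda$, so the
coefficients vanish by Lemma~\ref{lem-dense} with $\fa=\fh^*$.
\end{proof}

\begin{theorem}\label{thm-main}
Every action of a finite dimensional Hopf algebra on $U(\fg)$ factors through a
group algebra if and only if $\Gamma=1$.
\end{theorem}

\begin{proof}
If $\Gamma=1$, then every action is $Z$-linear by Proposition~\ref{prop-inv},
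and Lemma~\ref{lem-family} applies with $R=Z$. If $\Gamma\neq1$, use
Example~\ref{ex}(1).
\end{proof}

\section{The radical}\label{sec4}

We retain Hypothesis~\ref{hyp}. To prove Theorem~\ref{thmB}, we determine
$\rho$ on all of $Z$, and then filter $U$ by the powers of a $\Gamma$-stable
maximal ideal of $Z$.

\subsection{The coaction on the center}\label{sec4.1}

We regard $U\otimes K$ as a free $Z$-module through $z\mapsto z\otimes1$.

\begin{proposition}\label{prop-idem}
There are orthogonal idempotents $e_\gamma\in U\otimes K$, for
$\gamma\in\Gamma$, that sum to $1$, commute with $\rho(U)$, and satisfy
\[
\rho(z)=\sum_{\gamma\in\Gamma}\gamma(z)\,e_\gamma
\qquad\text{for all }z\in Z.
\]
\end{proposition}

\begin{proof}
By Proposition~\ref{prop-inv}, the rule $z\otimes z'\mapsto z\rho(z')$ defines
an algebra map $Z\otimes_{Z^\Gamma}Z\to U\otimes K$. Its image commutes with
$\rho(U)$. Let $Q=\Frac Z$. By Galois theory,
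$Q\otimes_{Z^\Gamma}Z\cong\prod_{\gamma\in\Gamma}Q$, through
$z\otimes z'\mapsto(z\gamma(z'))_\gamma$. This gives idempotents $e_\gamma$
with the stated properties in $Q\otimes_Z(U\otimes K)$. Since $Z$ is normal, it
remains to show that $e_\gamma$ lies in the localization $(U\otimes K)_\fp$ for
each height one prime $\fp$ of $Z$.

Let $\Sigma$ consist of the $\sigma\in\Gamma$ with
$\sigma(z)\equiv z\pmod{\fp}$ for all $z$. Choose $z\in Z$ such that
$\gamma'(z)\not\equiv\gamma''(z)\pmod{\fp}$ whenever
$\Sigma\gamma'\neq\Sigma\gamma''$. The monic polynomials
\[
f_1=\prod_{\gamma'\in\Sigma\gamma}\bigl(T-\gamma'(z)\bigr)
\qquad\text{and}\qquad
f_2=\prod_{\gamma'\notin\Sigma\gamma}\bigl(T-\gamma'(z)\bigr)
\]
are coprime modulo $\fp$. So $b_1f_1+b_2f_2=1$ for some
$b_1,b_2\in Z_\fp[T]$, and
\[
E:=\sum_{\sigma\in\Sigma}e_{\sigma\gamma}=(b_2f_2)(\rho(z))
\in(U\otimes K)_\fp .
\]
If $\Sigma=1$, we are done.

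Otherwise, let $s$ and $a$ be as in Lemma~\ref{lem-inertia}, and put
\[
y=\rho\bigl(\gamma^{-1}(a)\bigr)E=a\,(e_\gamma-e_{s\gamma}).
\]
Choose $q\in Z\setminus\fp$ with $qE\in U\otimes K$. Let $\lambda\in P_{++}$ be
fixed by $s$, with $q(\lambda)\neq0$. Then $E$ acts on $V_\lambda\lhd K$ as an
idempotent endomorphism. The central element $\gamma^{-1}(a)$ acts
diagonalizably on this semisimple module, and hence so does $y$. But $y^2=a^2E$
acts as zero, because $a(\lambda)=0$. So $y$ acts as zero. By
Lemma~\ref{lem-dense}, we have $qy\in a\,(U\otimes K)$. Therefore
$e_\gamma-e_{s\gamma}\in(U\otimes K)_\fp$. Adding $E$ completes the proof.
\end{proof}

\subsection{The associated graded action}\label{sec4.2}

\noindent\textit{Notation.} Fix $\kappa\in\kk\setminus\mathbb Q$, and put
$\fm=\fm_{\kappa\varpi}$ and $A=U_{\kappa\varpi}$. The ideal $\fm$ is
$\Gamma$-stable, and $A$ is simple with center $\kk$ by
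Lemma~\ref{lem-facts}(3). Let $R=\bigoplus_j\fm^j/\fm^{j+1}$. This is a
polynomial ring on which $\Gamma$ acts faithfully. Since $U$ is free over $Z$,
we have $\bigcap_j\fm^jU=0$ and
\[
\hU:=\bigoplus_{j\geq0}\fm^jU/\fm^{j+1}U\;\cong\;A\otimes R .
\]
By Proposition~\ref{prop-idem}, the ideals $\fm^jU$ are $H$-stable. So $H$ acts
on $\hU$, preserving degrees.

\begin{theorem}\label{thm-rad}
The Jacobson radical $J$ of $H$ is a Hopf ideal, and $H/J$ is the group algebra
of a finite group $G$. The ideal $J$ annihilates $\hU$. The group $G$ acts
faithfully on $\hU$, by automorphisms of the form $g\otimes\gamma$ with
$g\in\Aut(A)$ and $\gamma\in\Gamma$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm-EW}, the coaction on $A$ has the form
$a\mapsto\sum_g g(a)\otimes p_g$. Here $g$ runs over a finite subgroup of
$\Aut(A)$, and the $p_g\in K$ are orthogonal idempotents with sum $1$.

Suppose that $c\in A\otimes K$ commutes with the image of this coaction. Expand
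$(1\otimes p_g)\,c\,(1\otimes p_{g'})$ in a basis of $K$. Each coefficient
$b\in A$ satisfies $g(a)b=b\,g'(a)$ for all $a\in A$. If $b\neq0$, then
$Ab=bA$ is a nonzero ideal of the simple ring $A$. So $b$ is a unit, hence a
scalar by Lemma~\ref{lem-facts}(2), and $g=g'$. Therefore $c\in1\otimes K$, and
$c$ commutes with every $1\otimes p_g$.

Apply this to the image $\bar e_\gamma$ of $e_\gamma$ in $A\otimes K$. We may
view the $\bar e_\gamma$ as elements of $K$ commuting with the $p_g$, and the
coaction on $\hU$ is
\[
a\otimes r\;\longmapsto\;\sum_{g,\gamma}g(a)\otimes\gamma(r)\otimes
p_g\bar e_\gamma .
\]
Its matrix coefficients thus generate a commutative Hopf subalgebra of $K$,
spanned by idempotents. This subalgebra is $\kk^G$ for a finite group $G$,
which acts on $\hU$ as described.

Let $I$ be the kernel of the dual map $H\to\kk G$. This Hopf ideal annihilates
$\hU$, so it maps $\fm^jU$ into $\fm^{j+1}U$. Hence $I^\infty=\bigcap_iI^i$
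annihilates $U$. Moreover, $I^\infty$ is a Hopf ideal, since the powers of $I$
stabilize and $\Delta(I^{2i})\subseteq I^i\otimes H+H\otimes I^i$. By inner
faithfulness, $I^\infty=0$. So $I$ is nilpotent with semisimple quotient, that
is, $I=J$.
\end{proof}

The action of $H$ on $\hU$ forgets $J$. To retain it, we pass to a graded
version of $H$ as well.

\begin{lemma}\label{lem-graded}
There is a Hopf algebra filtration
$\kk^G=F_0\subseteq F_1\subseteq\cdots$ of $K$ with the following properties,
where $\hK=\gr K$ and $\hH=\hK^*=\bigoplus_{d\geq0}\hH_d$.
\begin{enumerate}
\item[(1)] The Hopf algebra $\hH$ acts inner faithfully on $\hU$, and
$\hH_0=\kk G$ acts as in Theorem~\ref{thm-rad}.
\item[(2)] The elements of $R^\Gamma$ are $\hH$-invariant.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a $Z$-basis of $U$, and multiply it by the monomials in polynomial
generators of $Z$ that lie in $\fm$. This gives a $\kk$-basis $\{b_i\}$ of $U$,
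with degrees $|i|$, such that $\fm^dU$ is spanned by the $b_i$ with
$|i|\geq d$. Write $\rho(b_j)=\sum_ib_i\otimes c_{ij}$. Then $c_{ij}=0$ if
$|i|<|j|$.

Give $c_{ij}$ the weight $|i|-|j|$, and let $F_d$ be the span of the products
of such coefficients with total weight at most $d$. This is a bialgebra
filtration, since $\Delta(c_{ij})=\sum_lc_{il}\otimes c_{lj}$. It exhausts $K$
by inner faithfulness, and $F_0=\kk^G$ by the proof of Theorem~\ref{thm-rad}.
As $F_0$ is a Hopf algebra, so is $\hK$.

Let $\bar c_{ij}\in\hK$ be the class of $c_{ij}$ in degree $|i|-|j|$. Then
$\bar b_j\mapsto\sum_i\bar b_i\otimes\bar c_{ij}$ is a coaction of $\hK$ on
$\hU$. To see that it is multiplicative, write
$b_jb_{j'}=\sum_lt^l_{jj'}b_l$, where $|l|\geq|j|+|j'|$. For each index $k$,
\[
\sum_lt^l_{jj'}\,c_{kl}=\sum_{i,i'}t^k_{ii'}\,c_{ij}c_{i'j'} .
\]
Take classes in degree $|k|-|j|-|j'|$. Only the terms with $|l|=|j|+|j'|$ and
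$|k|=|i|+|i'|$ survive, and these give the required identity. The
$\bar c_{ij}$ generate $\hK$, which proves (1).

Every homogeneous element of $R^\Gamma$ is the leading term of some
$z\in Z^\Gamma$. Taking leading terms in $\rho(z)=z\otimes1$ in the same way
proves (2).
\end{proof}

\section{Classification for diagrams with two automorphisms}\label{sec5}

Throughout this section we assume Hypothesis~\ref{hyp}, with
$\Gamma=\{1,\gamma\}$, and suppose that $H$ is not a group algebra. We first
identify $\hH$, and then show that $H\cong\hH$.

\subsection{The graded Hopf algebra}\label{sec5.1}

Since $\hH$ is graded with $\hH_0=\kk G$, it is a bosonization $B\#\kk G$ of a
connected graded Hopf algebra $B\neq\kk$ in Yetter--Drinfeld modules over
$\kk G$ \cite{Ra}. Let $Y=\bigoplus_{g\in G}Y_g$ be the nonzero space of
primitive elements of $B$. In $\hH$, an element $x\in Y_g$ satisfies
$\Delta(x)=x\otimes1+g\otimes x$. It generates a Hopf ideal, so it acts
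nontrivially on $\hU$ unless it is zero.

Let $L=\Frac R$. By Lemma~\ref{lem-graded}(2), the action of $\hH$ extends to
\[
\hU\otimes_{R^\Gamma}\Frac(R^\Gamma)=A\otimes L,
\]
and this ring is a simple domain.

\begin{lemma}\label{lem-prim}
Suppose that $Y_g\neq0$. Then $g^2=1$, and $g$ acts on $R$ as $\gamma$. Each
$x\in Y_g$ acts on $A\otimes L$ as $c\,(1-g)$, for some $c\in L$ with
$\gamma(c)=-c$.
\end{lemma}

\begin{proof}
We may assume that $x$ is nonzero and homogeneous, and that
$gxg^{-1}=\zeta x$ for a root of unity $\zeta$, of order $\ell$ say. As $x$ has
positive degree, it is nilpotent.

Suppose first that $g$ fixes $R$. If $r\in R$ and $\gamma(r)=-r$, then $r^2$ is
invariant, so $0=x(r^2)=2r\,x(r)$ and $x(r)=0$. Also $x(R^\Gamma)=0$. Thus the
Hopf subalgebra generated by $g$ and $x$ acts $R$-linearly on $A\otimes R$. By
Lemma~\ref{lem-family}, this action factors through a group algebra. There the
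skew primitive element $x$ becomes a nilpotent multiple of $1-g$, hence zero.
This is a contradiction, so $g$ acts on $R$ as $\gamma$.

Choose a nonzero $r\in R$ with $\gamma(r)=-r$. Expanding $x(ra)=x(ar)$ gives
\begin{equation}\label{E5.1.1}\tag{E5.1.1}
x(a)=ca-g(a)c\quad\text{for all }a\in A\otimes L,
\qquad\text{where }c=\frac{x(r)}{2r}.
\end{equation}
Here $c\neq0$, and $gx=\zeta xg$ gives $g(c)=\zeta c$. The operators
$a\mapsto ca$ and $a\mapsto g(a)c$ therefore commute up to the factor $\zeta$.
By the quantum binomial formula,
\[
x^\ell(a)=c^\ell a+(-1)^\ell\zeta^{\ell(\ell-1)/2}g^\ell(a)c^\ell
=c^\ell a-g^\ell(a)c^\ell .
\]

We claim that $y:=x^\ell$ is zero in $\hH$. Indeed,
$\Delta(y)=y\otimes1+g^\ell\otimes y$, and $y$ commutes with $g$. Suppose that
$y^j\neq0=y^{j+1}$ for some $j\geq1$. Then a bihomogeneous component of
$\Delta(y^{j+1})$ equals $(j+1)\,y^jg^\ell\otimes y\neq0$, which is absurd.

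Hence $c^\ell a=g^\ell(a)c^\ell$ for all $a$. So $c^\ell$ is a nonzero normal
element of a simple ring, and thus a unit. By Lemma~\ref{lem-facts}(2), we get
$c\in L$, and then $g^\ell=1$ since $G$ acts faithfully. Now
$\gamma(c)=g(c)=\zeta c$ forces $\zeta=\pm1$. As $g\neq1$, we have $\ell=2$
and $\zeta=-1$. The lemma follows from \eqref{E5.1.1}.
\end{proof}

Let $G_0$ be the subgroup of $G$ that fixes $R$ pointwise. By
Lemma~\ref{lem-prim}, it has index two.

\begin{lemma}\label{lem-unique}
There is a central involution $u\in G$ such that $G=G_0\times\langle u\rangle$
and $Y=Y_u$. On $Y$, the group $G_0$ acts trivially and $u$ acts by $-1$.
\end{lemma}

\begin{proof}
Let $x\in Y_g$ and $x'\in Y_{g'}$ be nonzero, acting as $c(1-g)$ and
$c'(1-g')$. Then $xx'$ acts as $cc'(1+g)(1-g')$, and $cc'$ is a nonzero central
$G$-invariant element. Since $xx'$ is nilpotent, $(1+g)(1-g')$ acts nilpotently
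on $\hU$. The same holds with $g$ and $g'$ exchanged. So on every finite
dimensional $G$-submodule of $\hU$, the element
\[
(1+g)(1-g')+(1-g)(1+g')=2\,(1-gg')
\]
has trace zero. As $gg'$ has finite order, it acts trivially on each such
submodule. Therefore $gg'=1$, that is, $g=g'$.

Thus $Y=Y_u$ for a single involution $u\notin G_0$. It is central because
$hY_uh^{-1}=Y_{huh^{-1}}$ for $h\in G$. If $x\in Y$ acts as $c(1-u)$, then
$hxh^{-1}$ acts as $h(c)(1-u)$. An element of $Y$ is determined by its action,
and this gives the last assertion.
\end{proof}

\begin{proposition}\label{prop-graded}
We have $\hH\cong\kk G_0\otimes E(m)$, where $m=\dim Y\geq1$. The generators
$x_1,\dots,x_m$ may be taken to be a homogeneous basis of $Y$.
\end{proposition}

\begin{proof}
The iterated coproduct embeds the $j$-th factor of the coradical filtration of
$B$ in $Y^{\otimes j}$, as a Yetter--Drinfeld module. By
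Lemma~\ref{lem-unique}, it follows that $G_0$ acts trivially on $B$, and that
$B$ is a Hopf superalgebra with parity operator $u$.

In a finite dimensional Hopf superalgebra over $\kk$, even primitive elements
vanish, and so odd primitive elements anticommute. This gives a map of Hopf
superalgebras $\Lambda(Y)\to B$. It is injective because it is injective on
primitive elements. On the other hand, the dual of the coradically graded
version of $B$ is generated by its component of degree one. That component is
$Y^*$, and it consists of odd primitive elements. Hence $\dim B\leq2^m$. So
$B=\Lambda(Y)$, and $B\#\kk G=\kk G_0\otimes E(m)$.
\end{proof}

\subsection{Lifting}\label{sec5.2}

The next step follows the lifting method of Andruskiewitsch and Schneider
\cite{AS}, applied to the filtration of Lemma~\ref{lem-graded}.

\begin{proposition}\label{prop-lift}
There is a Hopf algebra isomorphism $H\cong\hH$ that is compatible with the
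projections onto $\kk G$.
\end{proposition}

\begin{proof}
Let $\eta\in\kk^G$ be the character of $G$ with kernel $G_0$, and let
$\{p_g\}_{g\in G}$ be the primitive idempotents of $\kk^G$. Since $E(m)$ is
self-dual, $\hK$ is generated over $\kk^G$ by homogeneous elements
$y_1,\dots,y_m$ of positive degree, with
\begin{equation}\label{E5.4.1}\tag{E5.4.1}
\Delta(y_i)=y_i\otimes1+\eta\otimes y_i,\qquad p_gy_i=y_ip_{ug},\qquad
y_iy_j+y_jy_i=0 .
\end{equation}
The last two equations are defining relations. It suffices to lift the $y_i$ to
elements of $K$ that satisfy \eqref{E5.4.1}. For then we obtain a filtered Hopf
algebra map $\hK\to K$ that is the identity on $\kk^G$ and induces the identity
on associated graded algebras.

Consider the cobar complex $K^{\otimes\bullet}$ for the pair of grouplike
elements $(\eta,1)$. Its $1$-cocycles are the $y\in K$ with
$\Delta(y)=y\otimes1+\eta\otimes y$. This complex is filtered, and the
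associated graded complex is the corresponding one for $\hK$. The second
cohomology of the latter is
\[
\Ext^2_{\hH}(\kk,\kk_\eta)\cong\bigl(S^2Y^*\otimes\kk_\eta\bigr)^G=0,
\]
because $u$ acts trivially on $S^2Y^*$ and $\eta(u)=-1$. Now choose any lift of
$y_i$. The leading term of its coboundary is a $2$-cocycle of the graded
complex, so it can be removed by changing the lift by a term of lower
filtration. After finitely many such changes we obtain a lift $y_i'$ that
satisfies the first equation of \eqref{E5.4.1}.

Put $y_i''=\sum_{g\in G}p_g\,y_i'\,p_{ug}$. This is again a lift of $y_i$, and
it satisfies the second equation. It also satisfies the first. Indeed,
$\Delta(p_g)=\sum_{g_1g_2=g}p_{g_1}\otimes p_{g_2}$ and $u$ is central, so
\[
\Delta(y_i'')=\sum_{g_1,g_2}p_{g_1}y_i'\,p_{ug_1}\otimes p_{g_2}
+\sum_{g_1,g_2}\eta\,p_{g_1}\otimes p_{g_2}y_i'\,p_{ug_2}
=y_i''\otimes1+\eta\otimes y_i'' .
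\]
By the second equation, $y_i''$ anticommutes with $\eta$. Hence
$y_i''y_j''+y_j''y_i''$ is primitive. It is therefore zero, as $K$ is finite
dimensional.
\end{proof}

It remains to read off the action.

\begin{theorem}\label{thm-class}
Theorem~\ref{thmC} holds.
\end{theorem}

\begin{proof}
The converse statement is Example~\ref{ex}(2). For the direct statement,
Propositions~\ref{prop-graded} and~\ref{prop-lift} give
$H=\kk G_0\otimes E(m)$. The group $G=G_0\times\langle u\rangle$ acts
faithfully on $U$, by inner faithfulness.

For $g\in G$, the elements $(\id\otimes g)(e_1)$ and $(\id\otimes g)(e_\gamma)$
are complementary idempotents of the domain $U$. So by
Proposition~\ref{prop-idem}, $g$ acts on $Z$ as an element of $\Gamma$. It acts
on $R$ as the same element. This proves (a) and (b).

Fix $i$, put $x=x_i$, and choose a nonzero $z\in Z^-$. By
Proposition~\ref{prop-idem}, we have $\rho(z)=z\,(e_1-e_\gamma)$. Hence
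$x(z)=2zc$ for some $c\in U$. Expanding $x(za)=x(az)$ and cancelling $2z$, we
obtain
\[
x(a)=ca-u(a)c\qquad\text{for all }a\in U .
\]
The relation $ux=-xu$ gives $u(c)=-c$, and then $0=x^2(a)=c^2a-ac^2$. So
$c^2\in Z$. By Lemma~\ref{lem-facts}(2), the image of $c$ in each $U_\lambda$
is a scalar. Therefore $[c,U]\subseteq\bigcap_\lambda\fm_\lambda U=0$. Thus
$c_i:=c$ lies in $Z^-$, and $x_i$ acts as $c_i(1-u)$.

Finally, a nonzero linear combination of the $x_i$ generates a nonzero Hopf
ideal, so it acts nontrivially. Hence $c_1,\dots,c_m$ are linearly independent,
and (c) holds.
\end{proof}

\end{document}
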